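\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\title{Krasner Borders and Bayonet Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\DEF}[1]{\textit{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Cordero's \emph{Factorizations of cyclic groups and
bayonet codes} asserts that a code $\{a^n\}\cup X$, with
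$X\subseteq a^*\omega a^*$ and $|X|=n$, is a composition of prefix and suffix
codes if $n$ has at most three prime factors or is of the form $p^kq$.
This is false, already for $n=8$. We prove that the conclusion holds for all
such codes exactly when $n$ has at most two prime factors.

Cordero's list of integers is nevertheless the right one for a weaker property,
the existence of a \emph{Krasner border}. We give a short proof of this, and
it yields the \emph{triangle conjecture} for every $n$ in the list.
\end{abstract}

\section*{Introduction}

Fix an alphabet $\cA$ with two distinguished letters $a$ and $b$. A set of words
is a \DEF{code} if no word is a product of its elements in two different ways;
the standard reference is~\cite{BPR}. The basic examples are the \DEF{prefix}
codes, in which no word begins another, and their mirror images, the
\DEF{suffix} codes. A code can itself serve as an alphabet. We call $C$
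\DEF{prefix-suffix} if there is a chain
\begin{equation}\label{eq:chain}
\cA=C_0,\ C_1,\ \dots,\ C_h=C
\end{equation}
in which each $C_i$ is a prefix or a suffix code over $C_{i-1}$.

The \DEF{triangle conjecture} of Perrin and Sch\"utzenberger~\cite{PS} predicts
that a code $X\subseteq a^*ba^*$ has at most $k$ words of length at most $k$.
Since Shor's counterexample~\cite{Shor}, it is asked only of subsets of finite
maximal codes. (The stronger commutative equivalence conjecture has just been
disproved~\cite{DGPR}.) For a maximal code containing $a^n$, it was proved by
Zhang and Shum~\cite{ZS} when $n$ is prime, and by De Felice~\cite{DF22} when
$n$ is a product of two primes.

Cordero~\cite{Cor} considers the following condition, where $p$ and $q$ are
primes, possibly equal, and prime factors are counted with multiplicity:
\begin{equation}\label{eq:list}
n\text{ has at most three prime factors, or }n=p^kq. \tag{$\ast$}
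\end{equation}
The main result there (Theorem~5.12, in the numbering of the version dated
November~20, 2022) says that \eqref{eq:list} holds if and only if every compatible
set of complete bayonet codes of size $n$ is \emph{Haj\'os}. By Theorem~4.7
there, this should be the same as having a \emph{Krasner border}. From it are
deduced, under \eqref{eq:list}, the prefix-suffix property and then the
triangle conjecture.

This theorem cannot be proved as stated. The set
\begin{equation}\label{eq:eight}
\{a^8\}\cup\{\,b,\ ba^4,\ ba^5,\ aba,\ a^2ba^2,\ a^2ba^5,\ a^2ba^6,\ a^3ba\,\}
\end{equation}
is a code that is neither Haj\'os nor prefix-suffix, as can be checked by hand
(Example~\ref{ex:eight}). The two properties above are in fact different, and
we determine the exact range of each.
\begin{itemize}
\item Krasner borders always exist if and only if $n$ satisfies \eqref{eq:list}
(Theorem~\ref{th:krasner}). This gives the triangle conjecture in the whole
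range claimed in~\cite{Cor} (Corollary~\ref{cor:triangle}).
\item The Haj\'os property, and likewise the prefix-suffix property, always
holds if and only if $n$ has at most two prime factors (Theorem~\ref{th:hajos}).
\end{itemize}

We use the definitions of~\cite{Cor} but assume none of its results. One
computation with characters replaces the appeal to the structure theory of
factorizations in~\cite{SS}. The induction is carried out on subsets of a
cyclic group, so that no code has to be decomposed. The triangle inequality is
read off the border. One construction treats all $n$ outside \eqref{eq:list},
without the classification of Haj\'os groups. Apart from textbook algebra, the
two theorems rely on one outside fact, the description of Krasner
factorizations, and Corollary~\ref{cor:triangle} does not need even that.

The first section translates the code property into arithmetic modulo $n$.
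The second constructs borders. The third decides when a Krasner border exists.
The fourth identifies Haj\'os codes with prefix-suffix codes, and the fifth
gives the corrected classification. We close with the question that the
correction reopens.

\section{Complete bayonet codes}

In this section, we fix the notation and give two tests for being a code.
We write $[n]=\{0,\dots,n-1\}$ and identify this set with $\Z_n$. The word
$a^iba^j$ is identified with the pair $(i,j)$. For $X\subseteq a^*ba^*$, we
denote by $\overline X^n$ its reduction modulo $n$ and by
$\delta(X)=\{(j,i):(i,j)\in X\}$ its mirror image.

\begin{definition}
An $n$-\DEF{complete bayonet code} ($n$-\DEF{cbc}) is a set $X\subseteq[n]^2$ of
$n$ words for which $\{a^n\}\cup X$ is a code.
\end{definition}

The first test is classical; compare~\cite{PS}.

\begin{lemma}\label{lem:code}
For $X\subseteq a^*ba^*$, the set $\{a^n\}\cup X$ is a code if and only if, for
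all $k\ge1$, the map
\[
\pi_k:X^k\to\Z_n^{k+1},\qquad
\big((i_1,j_1),\dots,(i_k,j_k)\big)\mapsto
(i_1,\ j_1+i_2,\ \dots,\ j_{k-1}+i_k,\ j_k)
\]
is injective. In that case $|\overline X^n|=|X|\le n$, and
$\{a^n\}\cup\overline X^n$ is a code.
\end{lemma}

\begin{proof}
Two sequences have the same image exactly when they can be made to spell the
same word by inserting factors $a^n$. Moreover, a factorization of a given word
is determined by its sequence of factors from $X$. This proves the equivalence.
Reduction modulo $n$ is the injective map $\pi_1$, and it does not change the
values of $\pi_k$. Finally, $|X|^k\le n^{k+1}$ for all $k$ forces $|X|\le n$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $X\subseteq\Z_n^2$ and $D=-D\subseteq\Z_n\setminus\{0\}$. Suppose that, for
all distinct $(i,j),(i',j')\in X$,
\[
j-j'\in D\cup\{0\}\implies i-i'\in D.
\]
Then $\{a^n\}\cup X$ is a code.
\end{lemma}

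\begin{proof}
Suppose that two sequences have the same image under $\pi_k$ and differ for the
last time at the index $\ell$. Then $j_\ell=j'_\ell$, so $i_\ell-i'_\ell\in D$.
If $\ell>1$, this gives $j_{\ell-1}-j'_{\ell-1}\in D$, so
$i_{\ell-1}-i'_{\ell-1}\in D$, and so on. We reach $0=i_1-i'_1\in D$, which is
absurd.
\end{proof}

A pair $(P,Q)$ of multisets in $\Z_n$ is a \DEF{factorization} if each element of
$\Z_n$ is $u+v$, with $u\in P$ and $v\in Q$, in exactly one way. Then $P$ and $Q$
are sets, $|P||Q|=n$, and each is called a \DEF{complement} of the other.
With $a^P=\sum_{u\in P}a^u$, the condition reads $a^Pa^Q=a^{[n]}$ in
$\Z[a]/(a^n-1)$. A \DEF{period} of $P$ is an element $z\ne0$ of $\Z_n$ with
$P+z=P$.

A pair $(U,V)$ of subsets of $[n]$ is a \DEF{Krasner factorization} of size $n$ if
$a^Ua^V=a^{[n]}$ holds in $\Z[a]$, without reduction. If $(U',V)$ is one of size
$m$ and $t>1$, then clearly
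\begin{equation}\label{eq:krasner}
(U'+m[t],\,V)\quad\text{and}\quad(V,\,U'+m[t])
\end{equation}
are Krasner factorizations of size $mt$. By~\cite{KR}, every Krasner
factorization of size greater than $1$ has this form.

\section{Stability and borders}

In this section, we attach two families of subsets of $\Z_n$ to a compatible set
of cbc. For $X,Y\subseteq\Z_n^2$ and $r\in\Z_n$, put
\[
X\circ_rY=\{(i,j'):(i,j)\in X,\ (i',j')\in Y,\ j+i'=r\}.
\]

\begin{definition}
The \DEF{stable} $\cE^\circ$ of a nonempty set $\cE$ of $n$-cbc consists of all
products $X_1\circ_{r_1}\cdots\circ_{r_{k-1}}X_k$ with $k\ge1$ and $X_i\in\cE$.
The set $\cE$ is \DEF{compatible} if all these products are $n$-cbc.
\end{definition}

\begin{lemma}\label{lem:single}
If $X$ is an $n$-cbc, then $\{X\}$ is compatible.
\end{lemma}

\begin{proof}
Since $\pi_k$ is injective, the sizes of the $n^{k-1}$ products of $k$ copies of
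$X$ add up to $n^k$. If $Y$ is one of them, $\pi_\ell$ is injective on $Y^\ell$
because $\pi_{k\ell}$ is injective on $X^{k\ell}$. So $\{a^n\}\cup Y$ is a code
and $|Y|\le n$. Hence every $Y$ has exactly $n$ elements.
\end{proof}

\begin{definition}
A pair $(P,Q)$ \DEF{borders} $X$ if each element of $\Z_n^2$ is $(u+i,\,j+v)$ for
exactly one choice of $u\in P$, $(i,j)\in X$ and $v\in Q$. It borders a set of cbc
if it borders every member.
\end{definition}

Consider the multisets
\[
P\cdot_kX=\{j:(i,j)\in X,\ k-i\in P\},\qquad
X\cdot_\ell Q=\{i:(i,j)\in X,\ \ell-j\in Q\}.
\]
Counting the representations of a point $(k,\ell)$ in two ways gives
\begin{equation}\label{eq:adjoint}
\begin{aligned}
(P,Q)\text{ borders }X
&\iff (P\cdot_kX,\,Q)\text{ is a factorization for all }k\\
&\iff (P,\,X\cdot_\ell Q)\text{ is a factorization for all }\ell.
\end{aligned}
\end{equation}
For a family $\cP$ of subsets of $\Z_n$, let $\cP^\perp$ be the family of their
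common complements.

The next proposition adapts the minimality argument
of~\cite[Proposition~3.3]{Cor}; see also \cite[Theorem~3.7]{Cor} and the
companion factorizations of~\cite{ZS,DF22}. The useful addition is to take
\emph{all} common complements, which lets us forget the codes afterwards.

\begin{proposition}\label{prop:border}
For every compatible set $\cE$, there are nonempty families $\cP=\cQ^\perp$ and
$\cQ=\cP^\perp$ such that every pair in $\cP\times\cQ$ borders $\cE^\circ$.
\end{proposition}

\begin{proof}
Let $J(Z)$ be the set of second coordinates of $Z$. Let $\mu$ be the least size of
$J(Z)$ for $Z\in\cE^\circ$, and let $\cP_0$ be the family of those $J(Z)$ that
have size $\mu$. Put $\cQ=\cP_0^\perp$ and $\cP=\cQ^\perp$. Then
$\cP_0\subseteq\cP$, and so $\cP^\perp=\cQ$.

We first show that $\cQ$ is nonempty. Fix $Y\in\cE^\circ$ with $|J(Y)|=\mu$. As
$|Y|=n$, there is $j_0\in J(Y)$ for which $Q_0=\{i:(i,j_0)\in Y\}$ has at most
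$n/\mu$ elements. For all $Z\in\cE^\circ$ and $k\in\Z_n$, the inclusion
$J(Z\circ_kY)\subseteq J(Y)$ is an equality by minimality. So
$j_0\in J(Z\circ_kY)$, that is, $k\in J(Z)+Q_0$. Thus every $P\in\cP_0$ satisfies
$P+Q_0=\Z_n$ and $|P||Q_0|\le n$. Hence $Q_0\in\cQ$.

Now let $X\in\cE^\circ$ and $P=J(Z)\in\cP_0$. The multiset $P\cdot_kX$ has support
$J(Z\circ_kX)$, which has at least $\mu$ elements. The sizes of these $n$
multisets add up to $|P||X|=\mu n$. So each of them is a set, and belongs to
$\cP_0$.

By \eqref{eq:adjoint}, every pair in $\cP_0\times\cQ$ therefore borders $X$, and
so $X\cdot_\ell Q\in\cP_0^\perp=\cQ$ for all $Q\in\cQ$ and all $\ell$. By
\eqref{eq:adjoint} again, every pair in $\cP\times\cQ$ borders $X$.
\end{proof}

\section{Krasner borders}

This section is devoted to the following statement.

\begin{theorem}\label{th:krasner}
If $n$ satisfies \eqref{eq:list}, the stable of every compatible set of $n$-cbc
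is bordered by a Krasner factorization. For every other $n$, some $n$-cbc is
bordered by no Krasner factorization.
\end{theorem}

\subsection{Factors of prime power size}

We begin with Tijdeman's dilation lemma~\cite{Tij}, proved as in~\cite{CM}.

\begin{lemma}\label{lem:dilation}
If $(P,Q)$ is a factorization and $d\ge1$ is prime to $|P|$, then the multiset
$dP$ is also a complement of $Q$.
\end{lemma}

\begin{proof}
We may assume that $d$ is prime. In $\Z[a]/(a^n-1)$,
\[
a^{dP}a^Q\equiv(a^P)^da^Q=|P|^{d-1}a^{[n]}\equiv a^{[n]}\pmod d .
\]
So the $n$ coefficients of $a^{dP}a^Q$ are positive. Their sum is $n$, so they all
equal $1$.
\end{proof}

Sands~\cite{Sands} proved that if one factor has prime power size, then one of
the two factors has a period. We need a period that does not depend on the
complement (for two complements, see~\cite[Proposition~5.1]{Cor}). The classical
method of roots of unity provides one explicitly.

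\begin{lemma}\label{lem:period}
Let $P\subseteq\Z_n$ have a complement, and let $|P|>1$ be a power of a prime
$p$. Either $n/p$ is a period of $P$, or all complements of $P$ have a common
period.
\end{lemma}

\begin{proof}
Write $\Z_n=\Z_{p^k}\times\Z_N$ with $p\nmid N$. Put $g=p^{k-1}$ and $h=(g,0)$,
so that $h$ generates the same subgroup as $n/p$. Apply
Lemma~\ref{lem:dilation} with $d\equiv1\pmod{p^k}$ and $d\equiv0\pmod N$. It
shows that $P$ is the graph of a function $f:A\to\Z_N$, with
$A\subseteq\Z_{p^k}$, and that every complement of $P$ is a complement of
$A\times\{0\}$.

Suppose that $h$ is not a period of $P$, and fix $x\in A$ with
$(x+g,f(x))\notin P$. Let $Q$ be any complement of $P$. For a character
$\chi(u,v)=\xi^u\eta^v$, write $\chi(Q)$ for the sum of its values on $Q$. We
claim that
\begin{equation}\label{eq:claim}
(1-\chi(h))\,\chi(Q)\neq0\implies
x+g\in A\ \text{ and }\ \eta^{f(x+g)}=\eta^{f(x)}.
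\end{equation}
Indeed, $\xi$ is then a primitive $p^k$-th root of unity, and $\chi(P)=0$ because
$\chi(P)\chi(Q)=\chi(\Z_n)=0$. So $\xi$ is a root of
$F(T)=\sum_{u\in A}\eta^{f(u)}T^u$, a polynomial of degree less than $p^k$. Since
$p\nmid N$, the minimal polynomial of $\xi$ over $\mathbb{Q}(\eta)$ is
$1+T^g+\dots+T^{(p-1)g}$. It divides $F$, with a quotient of degree less than $g$.
So the coefficient of $T^u$ in $F$ depends only on $u$ modulo $g$, which proves
\eqref{eq:claim}.

If $x+g\notin A$, then $(1-\chi(h))\chi(Q)=0$ for all $\chi$, and $h$ is a period
of $Q$.

If $x+g\in A$, put $z=(0,\,f(x+g)-f(x))\ne0$. Then
$(1-\chi(z))(1-\chi(h))\chi(Q)=0$ for all $\chi$. This means that, as multisets,
\[
Q\uplus(Q+h+z)=(Q+h)\uplus(Q+z).
\]
The sets $Q$ and $Q+h$ are disjoint, because the complement $A\times\{0\}$ of $Q$
has two elements that differ by $h$. Hence $Q\subseteq Q+z$, and $z$ is a period
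of $Q$.

In both cases the period was chosen independently of $Q$.
\end{proof}

For a single factorization, the conclusion of the next proposition is
De Felice's characterization of Haj\'os factorizations~\cite{DF96}.

\begin{proposition}\label{prop:families}
Let $\cP$ and $\cQ$ be nonempty families such that every pair in $\cP\times\cQ$
is a factorization of $\Z_n$. If the members of $\cP$ have size $1$ or a prime
power, there is a Krasner factorization $(U,V)$ with $U\in\cQ^\perp$ and
$V\in\cP^\perp$.
\end{proposition}

\begin{proof}
We use induction on $n$. If the members of $\cP$ have size $1$, take
$(\{0\},[n])$. Otherwise, by Lemma~\ref{lem:period}, the members of one of the
two families have a common period. Replacing it by its gcd with $n$, we may take
it to be a divisor $m$, with $n=mt$ and $t>1$.

When one of two multisets has period $m$, they form a factorization of $\Z_n$
exactly when they form one of $\Z_m$, the periodic one being replaced by its
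part in $[m]$ and the other being reduced modulo $m$. So we obtain two families
in $\Z_m$ that satisfy the hypotheses, since the new sizes divide the old ones.
Let $(U',V')$ be the Krasner factorization given by induction. By the same
equivalence, $(U'+m[t],V')$ is as required if the periodic family is $\cP$, and
$(U',V'+m[t])$ is as required if it is $\cQ$.
\end{proof}

\subsection{Krasner cases}

\begin{proof}[Proof of the first assertion of Theorem~\ref{th:krasner}]
Take $\cP$ and $\cQ$ from Proposition~\ref{prop:border}. The sizes of their
members have product $n$. By \eqref{eq:list}, one of these two sizes is $1$ or a
prime power. Proposition~\ref{prop:families}, with the families exchanged if
necessary, gives a Krasner factorization in
$\cQ^\perp\times\cP^\perp=\cP\times\cQ$. It borders the stable.
\end{proof}

That a Krasner border implies the triangle inequality goes back to Zhang and
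Shum~\cite{ZS}, in the setting of finite maximal codes.

\begin{corollary}\label{cor:triangle}
Let $n$ satisfy \eqref{eq:list}, and let $\{a^n\}\cup X$ be a code with
$X\subseteq a^*ba^*$ and $|X|=n$. For every $k\ge0$, at most $k$ words of $X$ have
length at most $k$.
\end{corollary}

\begin{proof}
We may assume that $k\le n$. Reduction modulo $n$ lengthens no word, so by
Lemma~\ref{lem:code} we may also assume that $X$ is an $n$-cbc. By
Lemma~\ref{lem:single}, it then has a Krasner border $(U,V)$. For each
$(i,j)\in X$ with $i+j<k$, write $k-1-i-j=u+v$ with $u\in U$ and $v\in V$. The
points $(u+i,\,j+v)$ are distinct, since $(U,V)$ is a border. They lie among the
$k$ points of $[n]^2$ whose coordinates add up to $k-1$.
\end{proof}

This is the strong triangle conjecture as claimed in~\cite[Theorem~6.5]{Cor}. If
$M$ is a finite maximal code containing $a^n$, the pairs $(i,j)$ with
$a^iba^j\in M^*$ have exactly $n$ residues modulo
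$n$~\cite[Proposition~12.2.4]{BPR}. So $M\cap a^*ba^*$ has $n$ elements, and the
corollary applies to it.

\subsection{Non-Krasner cases}

The construction below is a version of the one in~\cite[Section~5.2]{Cor} that
works for all the remaining $n$ at once. Shifting one coset of a subgroup is an
idea of de Bruijn~\cite{dB}.

\begin{proof}[Proof of the second assertion of Theorem~\ref{th:krasner}]
We start with a necessary condition. Suppose that the Krasner factorization
$(U'+m[t],V)$ of \eqref{eq:krasner} borders an $n$-cbc $X$, and let $J$ be the
multiset of second coordinates of $X$. Projecting on the second coordinate shows
that all coefficients of $a^Ja^V$ in $\Z[a]/(a^n-1)$ are equal. Multiplying by
$a^{U'}(a-1)$ gives $a^J(a^m-1)=0$. The other pair in \eqref{eq:krasner} is
symmetric. So if $n>1$ and $X$ has a Krasner border, then the set of its first
coordinates or the set of its second coordinates has a period.

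If $n$ does not satisfy \eqref{eq:list}, then $n=\alpha\beta$ with $\alpha$ and
$\beta$ coprime and composite. Indeed, take for $\alpha$ the full power of a
repeated prime factor, or a product of two prime factors if $n$ is squarefree.
Identify $\Z_n$ with $\Z_\alpha\times\Z_\beta$, and choose primes $p\mid\alpha$
and $q\mid\beta$. The subgroups $H=p\Z_\alpha$ and $K=q\Z_\beta$ do not contain
$1$. Put $L=[p]\times[q]$ and
\[
R_1=\big((H\setminus\{0\})\times K\big)\cup\big(\{0\}\times(1+K)\big),\qquad
R_2=\big(H\times(K\setminus\{0\})\big)\cup\big((1+H)\times\{0\}\big).
\]
The sum of $R_1$ and $\{0\}\times[q]$ is direct and equals $H\times\Z_\beta$. So
$R_1$ is a complement of $L$, and symmetrically so is $R_2$. Hence
\[
X=ba^{R_1}\cup a^{L\setminus\{0\}}ba^{R_2}
\]
has $n$ elements. It is an $n$-cbc by Lemma~\ref{lem:test} with
$D=(L-L)\setminus\{0\}$: for two distinct elements of $X$, either $i\neq i'$ and
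$i-i'\in D$, or $i=i'$ and $j-j'\notin L-L$.

A set with a period has one of prime order, which is of the form $(c,0)$ or
$(0,c)$. The set $L$ has none, since $[p]$ and $[q]$ are proper intervals of
$\Z_\alpha$ and $\Z_\beta$. The set $R_1\cup R_2$ has none, since $(0,1)$ is its
only element with second component $1$, and $(1,0)$ is its only element with
first component $1$. So $X$ has no Krasner border.
\end{proof}

\section{Haj\'os cbc and prefix-suffix codes}

In this section, we show that the two notions of the title coincide. For
$Y\subseteq[m]^2$ and $t\ge1$, let $H_t(Y)$ be the collection of the sets
\[
\{\,a^{m\kappa(y,\ell)}\,y\,a^{m\ell}:y\in Y,\ \ell\in[t]\,\},
\qquad\text{where }\kappa:Y\times[t]\to[t].
\]

\begin{definition}
The only \DEF{Haj\'os} set of size $1$ is $\{b\}$. A set $X$ is Haj\'os of size
$n>1$ if $X$ or $\delta(X)$ lies in $H_t(Y)$, where $t>1$ and $Y$ is Haj\'os of
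size $n/t$. A compatible set is Haj\'os if all its members are obtained in this
way with the same sequence of operations $H_t$ and $\delta$.
\end{definition}

The ``if'' part below follows Lam~\cite{Lam} and~\cite[Lemma~6.1]{Cor}.

\begin{proposition}\label{prop:ps}
Let $X\subseteq a^*ba^*$ have $n$ elements. Then $\{a^n\}\cup X$ is a
prefix-suffix code if and only if $\overline X^n$ is Haj\'os of size $n$. In that
case, there is a chain starting from $\{a,b\}$.
\end{proposition}

\begin{proof}
Suppose that $\overline X^n$ is Haj\'os. Up to taking mirror images,
$\overline X^n\in H_t(Y)$ with $n=mt$, where $\{a^m\}\cup Y$ has a chain starting
from $\{a,b\}$ by induction on $n$. (For $n=1$, take $t=1$ and $Y=\{b\}$.) The
words of $X$ are then $z_{y,\ell}\,(a^n)^{\lambda(y,\ell)}$, where
\[
z_{y,\ell}=(a^m)^{\kappa(y,\ell)}\,y\,(a^m)^\ell\qquad(y\in Y,\ \ell\in[t])
\]
and $\kappa,\lambda$ take nonnegative values. The $z_{y,\ell}$ and $(a^m)^t$ form
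a suffix code over $\{a^m\}\cup Y$, and $\{a^n\}\cup X$ is a prefix code over
that one.

Conversely, suppose that $\{a^n\}\cup X\subseteq C_h$ for a chain
\eqref{eq:chain}. We use induction on $h$. If $h=0$, then $n=1$ and $X=\{b\}$.
Otherwise, up to taking mirror images, $C_h$ is a suffix code over $C_{h-1}$. The
code $C_{h-1}$ contains exactly one power $a^m$ of $a$, and $n=mt$ for some $t$.
Each $x\in X$ equals $(a^m)^\kappa\,y\,(a^m)^\ell$ with $y$ in
$Y=C_{h-1}\cap a^*ba^*$. The suffix property forces $\ell<t$, and it forces
distinct words $x$ to have distinct pairs $(y,\ell)$. As $|Y|\le m$ by
Lemma~\ref{lem:code}, and $|X|=mt$, we get $|Y|=m$, and each pair in
$Y\times[t]$ occurs once. So $\overline X^n\in H_t(\overline Y^m)$, and
$\overline Y^m$ is Haj\'os by induction. Hence $\overline X^n$ is Haj\'os (it
equals $\overline Y^m$ if $t=1$).
\end{proof}

\section{Cbc Haj\'os numbers}

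As in~\cite{Cor}, call $n$ a \DEF{cbc Haj\'os number} if all compatible sets of
$n$-cbc are Haj\'os. In this section, we find these numbers.

\begin{theorem}\label{th:hajos}
The following are equivalent:
\begin{enumerate}
\item $n$ has at most two prime factors;
\item $n$ is a cbc Haj\'os number;
\item for every $\omega\in\cA^*$, every code $\{a^n\}\cup X$ with
$X\subseteq a^*\omega a^*$ and $|X|=n$ is prefix-suffix.
\end{enumerate}
\end{theorem}

\subsection{Haj\'os cases}

This is the range in which De Felice~\cite{DF22} treated subsets of finite
maximal codes.

\begin{proof}[Proof that 1 implies 2]
Let $n>1$. By \eqref{eq:krasner}, applied at most twice, every Krasner
factorization of size $n$ is, up to order, $(m[t],[m])$ with $n=mt$ and $t>1$. By
Theorem~\ref{th:krasner}, such a pair borders the given compatible set, after
taking mirror images if necessary.

Let $X$ be a member and $i\in[m]$. By \eqref{eq:adjoint}, the multiset
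$\{j:(i',j)\in X,\ i'\equiv i \bmod m\}$ is a complement of the interval $[m]$.
Intervals that tile a cycle lie end to end, so this multiset is $f(i)+m[t]$ for
some $f(i)\in[m]$. Thus $X\in H_t(Y)$ with $Y=\{(i,f(i)):i\in[m]\}$, and
$\delta(Y)\in H_m(\{b\})$.
\end{proof}

\begin{proof}[Proof that 2 implies 3]
For $\omega=b$, combine Lemmas~\ref{lem:code} and~\ref{lem:single} with
Proposition~\ref{prop:ps}. If $\omega\in a^*$, the code is $\{a^n\}$. In the other
cases, we may delete the initial letters $a$ of $\omega$, so that $\{a,\omega\}$
is a prefix code. The substitution $b\mapsto\omega$ is then injective on
$\{a,b\}^*$. It maps a chain starting from $\{a,b\}$ to a chain starting from
$\{a,\omega\}$, and this reduces the statement to the case $\omega=b$.
\end{proof}

\subsection{Non-Haj\'os cases}

By Proposition~\ref{prop:ps}, the next result shows that 3 implies 1, and so
completes the proof of Theorem~\ref{th:hajos}.

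\begin{proposition}\label{prop:counter}
If $n=rst$ with $r,s,t\ge2$, then some $n$-cbc is not Haj\'os.
\end{proposition}

\begin{proof}
For $j\in[n]$, let $\bar\jmath$ be its remainder modulo $rs$. Define
$X=\{(i,j):j\in[n],\ i\in I_j\}$, where
\[
I_j=\begin{cases}
\{\bar\jmath\} & \text{if } r\mid j,\\
1+r[s] & \text{if } j=1,\\
r[s] & \text{if } 0<\bar\jmath<r \text{ and } j\ne1,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
This set has $st+(r-1)ts=n$ elements.

We apply Lemma~\ref{lem:test} with $D=\{d\in\Z_n: r\mid d,\ rs\nmid d\}$. Let
$(i,j)$ and $(i',j')$ be distinct elements of $X$. If $j=j'$, then $i-i'\in D$ by
the form of $I_j$. If $j-j'\in D$, the remainders of $j$ and $j'$ modulo $rs$ are
distinct and congruent modulo $r$. They cannot both lie strictly between $0$ and
$r$, so both are multiples of $r$. They are then $i$ and $i'$, and again
$i-i'\in D$. So $X$ is an $n$-cbc.

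Now let $m$ be a proper divisor of $n$, and let $Y\subseteq[m]^2$.

Suppose that $X\in H_{n/m}(Y)$. Then $I_j$ and $I_{j+m}$ (with indices in $\Z_n$)
have the same size and the same residues modulo $m$. From $|I_m|=|I_0|=1$ we get
$r\mid m$. So $I_{1+m}$, like $I_1$, has an element congruent to $1$ modulo $r$.
This is impossible, because $I_j\subseteq r[s]$ for all $j\neq1$.

Suppose that $\delta(X)\in H_{n/m}(Y)$. Then $m$ is a period of the set of first
coordinates of $X$. This set contains $0$, so it contains $n-m\ge n/2\ge rs$. This
is impossible, because $I_j\subseteq[rs]$ for all $j$.
\end{proof}

\begin{example}\label{ex:eight}
For $r=s=t=2$ we obtain the code \eqref{eq:eight}, with $D=\{2,6\}$. Here is a
direct check that it is not prefix-suffix. Suppose that it ends a chain
\eqref{eq:chain}, and that $a,b\in C_{i-1}$. Its words all lie in $C_i^*$; in
particular $b\in C_i$.
\begin{itemize}
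\item If $C_i$ is prefix over $C_{i-1}$, we can cancel elements of $C_i^*$ on the
left. From $ba^4$ and $ba^5$ we get $a\in C_i$.
\item If $C_i$ is suffix over $C_{i-1}$, we can cancel them on the right. From
$aba$ and $a^3ba$ we get $a^2\in C_i^*$. Then $ba^5$ gives $ba\in C_i^*$, and $aba$
gives $a\in C_i$.
\end{itemize}
By induction, the letter $a$ belongs to \eqref{eq:eight}, which is false.

The example also locates the error in~\cite{Cor}. The proofs of Theorems~4.7
and~5.3 there pass from a common period $m$ of $U$ and of all the sets $U\cdot_kX$
to the conclusion $X\in H_{n/m}(Y)$. Here, with $U=\{0,1,4,5\}$, each $U\cdot_kX$
is $U$ or $U+1$. All these sets have period $4$, and the Krasner factorization
$(U,\{0,2\})$ borders $\{X\}^\circ$. Yet $\overline X^4$ has six elements, not four.

Finally, restricting to subsets of finite maximal codes does not save the
statement. A polynomial $1+P(a+b-1)S$, with $P,S\in\Z\langle a,b\rangle$, that has
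nonnegative coefficients and no constant term is the sum of the words of a finite
maximal code~\cite{Reu}. Expanding
\[
1+(1+a^2+a^2b)(a+b-1)(1+a+a^4+a^5+ba)
\]
gives the words of \eqref{eq:eight} together with $a^2b^2a^{\{0,1,4,5\}}$, $b^2a$,
$a^2baba$ and $a^2b^3a$, each once. So \cite[Corollary~6.3]{Cor} fails as well.
\end{example}

\section*{Conclusion and perspectives}

Under condition \eqref{eq:list}, Krasner borders exist and the triangle
inequality holds. The decomposition into prefix and suffix codes is guaranteed
only up to two prime factors.

One consequence drawn in~\cite{Cor} from that decomposition is neither proved nor
refuted here: that under \eqref{eq:list}, every $n$-cbc lies together with $a^n$
in a finite maximal code. Example~\ref{ex:eight} shows that such a completion can
exist for a code that is not prefix-suffix. We do not know whether a Krasner
border of the stable always provides one.

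\end{document}
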